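\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\NN{\mathbb{N}}
\newcommand\RR{\mathbb{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cG{\mathcal{G}}
\newcommand\cI{\mathcal{I}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cU{\mathcal{U}}
\newcommand\pa{\partial}
\newcommand\eps{\varepsilon}
\newcommand\tu{\widetilde u}
\newcommand\tL{\widetilde L}
\newcommand\tb{\widetilde b}
\newcommand\Step[2]{\smallskip\noindent\textbf{Step #1} (#2).}

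\begin{document}

\title[Sharp boundary estimates at corners]
{Sharp boundary estimates and analyticity at corners for degenerate parabolic equations with partial Dirichlet conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the parabolic equation defined by a generalized Kimura operator near a corner of any codimension. A Dirichlet condition may be imposed on any face whose weight is less than one, and the other weights need only be nonnegative. No cleanness condition is assumed. We prove that solutions, divided by an explicit boundary factor, satisfy scale-invariant Cauchy estimates with optimal growth in the order of the derivative. If the Dirichlet weights are constant, the quotient inherits the analytic, Gevrey or Denjoy--Carleman regularity of the coefficients up to the corners. If they are not, the estimates hold for conormal derivatives, and the normal derivative grows like the square of a logarithm. We deduce a boundary Harnack principle of every order.
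\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the regularity, up to the corners, of solutions to the degenerate parabolic equations that describe the evolution of gene frequencies. The equations are defined by the \emph{generalized Kimura operators} of Epstein and Mazzeo \cite{EM13}, and the solutions vanish on some of the boundary faces. Epstein and Pop \cite{EP} showed that such solutions are smooth when the drift meets the boundary cleanly. We remove the cleanness condition, allow a Dirichlet condition on every face of weight less than one, and determine how the estimates depend on the order of the derivative. In particular, the solutions of \cite{EP} are real analytic in space, up to the corners, when the coefficients are.

Let $n,m\in\NN=\{0,1,\ldots\}$ and $d:=n+m\geq1$. We write $z=(x,y)\in[0,\infty)^n\times\RR^m$ and $\pa_p=\pa/\pa z_p$, we denote the unit vectors by $e_p$, and we set
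$$
Z_0:=1,\qquad Z_i:=x_i\pa_i\quad(1\leq i\leq n),\qquad Z_p:=\pa_p\quad(n<p\leq d).
$$
The normal form of a generalized Kimura operator, as used in \cite{EP}, can then be written as
\begin{equation}\label{eq:L}
L=\sum_{i=1}^n\left(x_i\pa_i^2+b_i(z)\pa_i\right)+\sum_{p,q=0}^d a_{pq}(z)Z_pZ_q,\qquad a_{pq}=a_{qp}.
\end{equation}
The restriction of $b_i$ to the face $\{x_i=0\}$ is the \emph{weight} of that face.

\subsection{Boundary behavior of local solutions}

Let $\cB_R:=[0,R)^n\times(-R,R)^m$; this set contains its faces $\{x_i=0\}$. We measure regularity by a nondecreasing, logarithmically convex sequence $M=(M_k)_{k\in\NN}$ with $M_0=1$. Such a sequence satisfies $M_jM_k\leq M_{j+k}$. We let $\cC(M)$ be the algebra of functions for which there is a constant $K\geq1$ with
\begin{equation}\label{eq:class}
|\pa^\gamma f|\leq K^{|\gamma|+1}\gamma!\,M_{|\gamma|}\quad\hbox{on }\bar\cB_1,\quad\forall\,\gamma\in\NN^d.
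\end{equation}
The choice $M_k=1$ gives the analytic functions, and $M_k=k!^{s-1}$ gives the Gevrey class of order $s$. Any finite family of functions in $C^\infty(\bar\cB_1)$ lies in some $\cC(M)$, so the following assumption includes all smooth coefficients.

\begin{assump}\label{as:coeff}
The coefficients of $L$ are real and satisfy:
\begin{enumerate}
\item[1.] The bound \eqref{eq:class} holds for all $a_{pq}$ and $b_i$.
\item[2.] For some $0\leq n_0\leq n$, we have on $\bar\cB_1\cap\{x_i=0\}$ that
$$
b_i<1\quad\hbox{if } i\leq n_0,\qquad\qquad b_i\geq0\quad\hbox{if } i>n_0.
$$
\item[3.] There is $\lambda>0$ such that, on $\bar\cB_1$ and for all smooth $v$,
$$
\Gamma(v):=\sum_{i=1}^nx_i(\pa_iv)^2+\sum_{p,q=1}^da_{pq}Z_pv\,Z_qv\geq\lambda|Xv|^2,
$$
where $|Xv|^2:=\sum_{i=1}^nx_i(\pa_iv)^2+|\nabla_yv|^2$.
\end{enumerate}
\end{assump}

We impose the Dirichlet condition on the faces with $i\leq n_0$. The \emph{cleanness condition} of \cite{EP} is the special case in which these faces have weight identically zero and the other weights are bounded below by a positive constant. Without it, the variational formulation of \cite{EP} is in general not available \cite[Remark 1.14]{EP2}. We work instead with the \emph{regular solutions} of \S\ref{sec:sol}. They include all Lipschitz solutions that vanish on the Dirichlet faces, and all weak solutions of \cite{EP}.

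\subsubsection{Pointwise estimates}

For $i\leq n_0$ let $s_i:=1-b_i|_{x_i=0}$, a positive function independent of $x_i$. We define
$$
w(z):=\prod_{i=1}^{n_0}x_i^{s_i(z)},\qquad J:=\{i\leq n_0:\ s_i\hbox{ is not constant}\},\qquad x_J^\gamma:=\prod_{i\in J}x_i^{\gamma_i}.
$$
Let $B_r(z)$ be the closed ball in $[0,\infty)^n\times\RR^m$ for the distance $\max_{i,l}\{|\sqrt{x_i}-\sqrt{x_i'}|,|y_l-y_l'|\}$, and let
$$
Q_{r,\tau}(t,z):=[t-\tau r^2,t]\times B_r(z),\qquad d\mu_\beta:=(x_1\cdots x_n)^\beta\,dz\,dt.
$$
To $r$ and $z$ we attach the lengths $h=(h_1,\ldots,h_d)$, given by $h_p:=r$ for $p>n$ and, for $i\leq n$, by
$$
h_i:=r(r+\sqrt{x_i})\quad\hbox{if } i\notin J,\qquad h_i:=\min\{x_i,\,r(r+\sqrt{x_i})\}\quad\hbox{if } i\in J.
$$
With $k_0:=2d+3$, our main result is the following.

\begin{thm}[Boundary regularity]\label{thm:main}
Suppose that Assumption \ref{as:coeff} holds. Let $R\in(0,1]$ and let $u$ be a regular solution to
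\begin{equation}\label{eq:eq}
u_t-Lu=0\quad\hbox{on }(0,T)\times\cB_R.
\end{equation}
Then $\tu:=u/w$ extends continuously to $(0,T)\times\cB_R$, and it is smooth at every point $(t,z)$ with $x_i>0$ for all $i\in J$. For each $\beta\geq0$ there is a constant $C=C(\beta,d,K,\lambda,M)$ such that, at every such point, for all $r,\tau\in(0,1]$ with $Q:=Q_{r,\tau}(t,z)\subset(0,T)\times\cB_R$, and for all $\gamma\in\NN^d$ and $c\in\NN$,
\begin{equation}\label{eq:main}
h^\gamma r^{2c}\,|\pa^\gamma\pa_t^c\tu(t,z)|\leq e^{C/\tau}\,C^{|\gamma|+c}\,\gamma!\,c!^2\,M_{|\gamma|+k_0}
\left(\frac1{\mu_\beta(Q)}\int_Q\tu^2\,d\mu_\beta\right)^{1/2}.
\end{equation}
\end{thm}

The shift $k_0$ can be dropped when $\sup_{k\geq1}(M_{k+1}/M_k)^{1/k}<\infty$, that is, for the classes stable under differentiation. Thus, if the Dirichlet weights are constant, $\tu$ is analytic or Gevrey in $z$ up to all corners whenever the coefficients are. The constant $C$ remains bounded as the Dirichlet weights approach $1$ or the other weights approach $0$.

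Let us compare this with \cite[Theorem 1.2]{EP}. In that setting $J=\emptyset$ and $w=x_1\cdots x_{n_0}$, and the norm is taken with respect to $d\mu=\prod_{i\leq n_0}x_i^{-1}\prod_{j>n_0}x_j^{b_j-1}dz$. For large $\beta$ we have $\tu^2d\mu_\beta\leq u^2d\mu\,dt$. For $R<1$, estimate \eqref{eq:main} with $r=R/2$ and $\tau=\min\{1,t\}$, together with the Leibniz rule, gives on $(0,T)\times\bar\cB_{R/4}$
\begin{equation}\label{eq:EP}
|\pa^\gamma\pa_t^cu|\leq e^{C/t}C^{|\gamma|+c+1}\gamma!\,c!^2M_{|\gamma|+k_0}\|u\|_{L^2((0,T);L^2(\cB_R;d\mu))}\prod_{i\leq n_0,\ \gamma_i=0}x_i,
\end{equation}
where $C=C(L,R)$. This contains all the estimates of that theorem, whose constants depend on $\gamma$, $c$ and $t$ in an unspecified way.

On the faces with $i\in J$, estimate \eqref{eq:main} controls $x_i\pa_i$ in place of $\pa_i$. The next result shows that this cannot be avoided, and gives the exact size of the normal derivative.

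\begin{thm}[Nonconstant Dirichlet weights]\label{thm:log}
Under the hypotheses of Theorem \ref{thm:main}, let $i\in J$. On each compact subset of $(0,T)\times\cB_R$ there is a constant $C$, depending on $u$, with
\begin{equation}\label{eq:log}
|\pa_i\tu|\leq C\log^2(e/x_i).
\end{equation}
At every point of the face $\{x_i=0\}$ that lies on no other face,
\begin{equation}\label{eq:loglim}
\lim_{x_i\downarrow0}\frac{\pa_i\tu}{\log^2x_i}=-\frac{\Gamma(s_i)}{1+s_i}\,\tu.
\end{equation}
\end{thm}

For a positive solution, the limit \eqref{eq:loglim} is nonzero wherever $\nabla s_i\neq0$, by Theorem \ref{thm:BHP} below. Hence $u/w$ is then of class $C^1$ only if the Dirichlet weights are constant on $\cB_R$. Positive solutions always exist (Remark \ref{rmk:positive}).

\begin{rmk}[Optimality]
In (a) and (b) we take $L=\sum x_i\pa_i^2+\Delta_y$ and $n_0=n\geq1$, so that $\tu_t=\sum(x_i\pa_i^2+2\pa_i)\tu+\Delta_y\tu$. After a translation in time, we evaluate \eqref{eq:main} at $(t,z)=(0,0)$.

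(a) Let $F(s):=\sum_k s^k/(k!(k+1)!)$, so that $sF''+2F'=F$ and $F(s)\leq e^{2\sqrt s}$. Take $\tu=e^{d\xi^2t}\prod_iF(\xi^2x_i)\prod_le^{\xi y_l}$ with $\xi r=|\gamma|+c$. Then $\tu\leq e^{2d(|\gamma|+c)}$ on $Q$, and the left-hand side of \eqref{eq:main} is at least $2^{-|\gamma|}\gamma!\,c!^2$. So the factor $\gamma!\,c!^2$ and the powers of $r$ are optimal.

(b) The solution $\tu=(2+t/(\tau r^2))^{-2}\exp(-x_1/(t+2\tau r^2))$ is bounded by $1$ on $Q$, and $r^{2k}|\pa_1^k\tu(0,0)|=(2\tau)^{-k}/4$. Since $\sup_k(2\tau C)^{-k}/k!\geq e^{1/(4C\tau)}/2$, the factor $e^{C/\tau}$ is optimal.

(c) Let $J=\emptyset$, let $\cC(M)$ be stable under differentiation, and let $f\in\cC(M)$ be positive. Then $wf$ is a stationary solution for the operator $L-L(wf)/(wf)$, whose coefficients lie in $\cC(M)$. So no smaller class contains all the quotients $\tu$.
\end{rmk}

For degenerate elliptic equations on domains with smooth boundary, analytic and Gevrey regularity go back to Baouendi and Goulaouic \cite{BG} and to Bolley, Camus and Hanouzet \cite{BCH}. In \cite{BGH} a degenerate elliptic operator is used to characterize the analytic functions on a manifold with corners. For generalized Kimura operators with arbitrary nonnegative weights, Pop \cite{Pop} proved local Schauder estimates of each fixed order in terms of the supremum norm, and smoothness for continuous initial data. Han and Xie \cite{HX} obtained expansions with variable exponents and logarithms for uniformly degenerate elliptic equations at a smooth boundary. Estimates in $C^{1,\alpha}$ at corners, for monomial weights with constant exponents, are proved in \cite{CFPV}.

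Our proof uses two ideas from \cite{EP}: conjugation by the boundary factor, and Sobolev norms whose weight changes with the derivative. It also uses the nested domains of Morrey and Nirenberg \cite{MN}. The main difficulty is that the energy controls only $\sqrt{x_i}\pa_iv$. We measure $k$ normal derivatives with the shifted weight $(x_i+\theta)^k$. The energy inequality then contains the positive potential $k^2\theta/(x_i+\theta)^2$, which compensates for the degeneracy on $\{x_i\leq\theta\}$. To treat vanishing weights, we do not count the first one or two derivatives in each $x_i$ in the order. Variable Dirichlet weights produce logarithmic lower-order terms like those in \cite{EM16}, and the same norms absorb them.

\subsubsection{Boundary Harnack principle}

Let $\cU$ be the set of $z\in\cB_R$ such that $b_j(z)>0$ whenever $j>n_0$ and $x_j=0$. It is relatively open, and it equals $\cB_R$ under the cleanness condition.

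\begin{thm}[Boundary Harnack principle of every order]\label{thm:BHP}
Suppose that Assumption \ref{as:coeff} holds. Let $u_1,u_2$ be regular solutions to \eqref{eq:eq}, with $u_2>0$ off the faces. Then $f:=u_1/u_2$ extends continuously to $(0,T)\times\cU$. On each compact subset of $(0,T)\times\cU$ there is a constant $C$, depending on $u_1$ and $u_2$, such that, for all $\gamma\in\NN^d$ and $i\in J$,
$$
C^{-1}w\leq u_2\leq Cw,\qquad x_J^\gamma|\pa^\gamma f|\leq C^{|\gamma|+1}\gamma!\,M_{|\gamma|+k_0},\qquad|\pa_if|\leq C\log^2(e/x_i).
$$
\end{thm}

In the clean case the quotient was shown to be H\"older continuous in \cite[Theorem 1.5]{EP}; we find that it is analytic when the coefficients are. For boundary Harnack principles of finite order on a single degenerate face, see \cite{DJ}. In general $\cU$ cannot be replaced by $\cB_R$. For instance, the operator $x_1\pa_1^2+x_2\pa_2^2+x_2\pa_1+x_1\pa_2$ of \cite[Remark 1.14]{EP2} has the solutions $1$ and $e^t(x_1+x_2)$.

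\subsection{Boundary regularity of global solutions}

Let $P$ be a compact real analytic manifold with corners, and let $\cL$ be a generalized Kimura operator on $P$ with analytic coefficients and nonnegative weights. For $f\in C(P)$, we denote by $e^{t\cL}f$ the uniform limit of the smooth solutions whose initial data tend to $f$; see Lemma \ref{lem:exist}.

\begin{thm}[Global analyticity]\label{thm:global}
There are a finite analytic atlas of $P$ and a constant $C$ such that, for all $f\in C(P)$, the function $u(t)=e^{t\cL}f$ satisfies in each chart
$$
|\pa^\gamma u(t,z)|\leq e^{C/t}C^{|\gamma|}\gamma!\,\|f\|_{C(P)},\quad\forall\,t\in(0,1],\quad\forall\,\gamma\in\NN^d.
$$
Under the cleanness condition, the weak solution of \cite[Theorem 1.6]{EP} with initial value $f\in L^2(P;d\mu)$ satisfies the same bound with $\|f\|_{L^2(P;d\mu)}$ on the right.
\end{thm}

Thus the radius of analyticity does not shrink as $t\downarrow0$. For nondegenerate parabolic equations, estimates of this form were proved by Escauriaza, Montaner and Zhang \cite{EMZ}.

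\subsection{Applications}

In population genetics $P$ is a simplex and the coefficients are typically polynomials. By Theorem \ref{thm:global}, the function $e^{t\cL}f$ is then determined on all of $P$ by its Taylor series at one vertex, whatever the mutation rates. We also obtain the bound of Donnelly and Fefferman \cite{DF} on the vanishing order of eigenfunctions, at the corners as well as in the interior.

\begin{cor}\label{cor:DF}
Let $P\subset\RR^d$ be a simplex, let $\cL$ be as above, and let $\zeta\in\mathbb C$. If $\phi\not\equiv0$ is Lipschitz on $P$ and solves $\cL\phi=\zeta\phi$ in the interior, then $\phi$ is analytic on $P$ and vanishes at each point of $P$ to order at most $C(1+|\zeta|)^{1/2}$, where $C=C(\cL)$.
\end{cor}

\section{Regular solutions to the parabolic Dirichlet problem}\label{sec:sol}

In this section we define our class of solutions and prove a maximum principle for it. Assumption \ref{as:coeff} is in force.

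\begin{defn}[Regular solution]
A continuous function $u$ on $(0,T)\times\cB_R$ is a regular solution to \eqref{eq:eq} if:
\begin{enumerate}
\item[1.] Off the faces, $u$ is of class $C^{1,2}$ and $u_t=Lu$.
\item[2.] For $i\leq n_0$, we have $u=0$ on $\{x_i=0\}$.
\item[3.] For $j>n_0$, at each point of $\{x_j=0\}$ we have
\begin{equation}\label{eq:bc}
u(t,z+se_j)-u(t,z)=o\big(s\log(1/s)\big)\quad\hbox{as } s\downarrow0.
\end{equation}
\end{enumerate}
\end{defn}

No uniformity is required in \eqref{eq:bc}. The solution $t+x\log x$ of $u_t=xu_{xx}$ shows that Theorem \ref{thm:main} fails if $o$ is replaced by $O$. The solution $x^{1-b}$ of $xu_{xx}+bu_x=0$, with $-1<b<0$, shows that it fails if negative weights are allowed for $j>n_0$.

\begin{rmk}[Weak solutions are regular]\label{rmk:weak}
The operators of \cite{EP} satisfy Assumption \ref{as:coeff}. For part 3, apply their ellipticity condition to the vector $(Z_pv)_{p\geq1}$ and add $\sum(x_i-x_i^2)(\pa_iv)^2$. By \cite[Theorem 1.2]{EP}, their local weak solutions in $L^2((0,T);L^2(\cB_R;d\mu))$ belong to $C^\infty((0,T)\times\cB_R)$. Since $1/x_i$ is not integrable, they vanish on the Dirichlet faces, and so they are regular solutions. This is our only use of that theorem.
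\end{rmk}

\begin{lem}[Maximum principle]\label{lem:max}
Let $\Pi\subset\bar\cB_1$ be a product of closed intervals, and let $L'=L+\sum_{p=0}^df_pZ_p$ with $f_p$ bounded on $\Pi$. Let $F\in C([t_1,t_2]\times\Pi)$ be of class $C^{1,2}$ with $F_t\leq L'F$ on $(t_1,t_2]\times\operatorname{int}\Pi$, and let $F(t_1,\cdot)\leq0$. Suppose that at each point of $(t_1,t_2]\times\pa\Pi$ where $F>0$ there is $j>n_0$ with $x_j=0$ and
$$
\liminf_{s\downarrow0}\frac{F(t,z+se_j)-F(t,z)}{s\log(1/s)}\geq0.
$$
Then $F\leq0$.
\end{lem}

\begin{proof}
Write $L'=L''+V$ with $V:=L'1$. After multiplying $F$ by $e^{-Ct}$ we may assume that $V\leq-1$. Let $\phi:=\sum_{j>n_0}x_j\log(1/x_j)$. Since $b_j\geq-Cx_j$ for $j>n_0$, we have $L''\phi\geq-C$.

Suppose that $a:=\max F>0$. For small $\delta>0$, we have $F\geq a/2$ at a maximum point of $F+\delta\phi$. This point has $t>t_1$. It does not lie on $\pa\Pi$, since there $F+\delta\phi$ would increase in a direction $e_j$. At this point, therefore,
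$$
0\leq(\pa_t-L'')(F+\delta\phi)\leq-a/2+C\delta,
$$
which is false for small $\delta$.
\end{proof}

\section{Weighted Sobolev estimates}\label{sec:sob}

In this section we prove the a priori estimate on which the paper rests. Here $J$ is an arbitrary subset of $\{1,\ldots,n\}$, with complement $J'$, and
\begin{equation}\label{eq:hatL}
\widehat L:=L+\sum_{p=0}^dg_pZ_p,\qquad g_p\in C^\infty(\bar\cB_1).
\end{equation}
We keep parts 1 and 3 of Assumption \ref{as:coeff}. In place of part 2 we assume that
\begin{gather}
\label{eq:hyp_b}
b_i|_{x_i=0}\geq1\quad\hbox{if } i\in J,\qquad b_i|_{x_i=0}\geq0\quad\hbox{if } i\in J',\\
\label{eq:hyp_g}
|\pa^\sigma g_p|\leq K^{|\sigma|+1}\sigma!\,M_{|\sigma|}\prod_{i\in J}x_i^{-\sigma_i}\log^2(e/x_i),\quad\forall\,\sigma\in\NN^d.
\end{gather}
We fix $\beta\geq0$ and $\tau\in(0,1]$, and we set
$$
\cQ_r:=[-\tau r,0]\times\bar\cB_r,\qquad\|u\|:=\|u\|_{L^2(\cQ_1;d\mu_\beta)},\qquad\kappa:=1-\frac1{4d},\qquad\eta:=\frac1{8d}.
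$$
The constants $C\geq1$ depend only on $\beta,d,K,\lambda,M$.

\begin{thm}[A priori estimate]\label{thm:apriori}
Let $u\in C^\infty(\cQ_1)$ satisfy $u_t=\widehat Lu$. Then, for all $\gamma\in\NN^d$,
$$
\sup_{-\tau/2\leq t\leq0}\|x_J^\gamma\pa^\gamma u(t)\|_{C^\eta(\bar\cB_{1/2})}\leq e^{C/\tau}C^{|\gamma|}\gamma!\,M_{|\gamma|+2d+1}\|u\|.
$$
\end{thm}

We first introduce the norms. Let $N_p:=1$ for $p\in J$, $N_p:=2$ for $p\in J'$, and $N_p:=0$ for $p>n$. We split each multi-index as
$$
\gamma=\alpha+\nu,\qquad\nu_p:=\min\{\gamma_p,N_p\},
$$
and we call $k=\langle\gamma\rangle:=|\alpha|$ its \emph{order}. There are finitely many multi-indices of each order. For $\theta\in(0,1]$ we define
\begin{align*}
W_\gamma&:=\prod_{i=1}^nx_i^\kappa\prod_{i\in J}x_i^{2\alpha_i}\prod_{i\in J'}(x_i+\theta)^{\alpha_i},\\
\Phi_\gamma&:=(k+1)^2+\sum_{i=1}^n\frac1{x_i}+\sum_{i\in J'}\frac{\alpha_i^2\theta}{(x_i+\theta)^2},
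\end{align*}
and, with $v=\pa^\gamma u$,
\begin{align*}
E_\gamma(r)^2&:=\int_{\cQ_r}v^2W_\gamma\,dz\,dt,\\
G_\gamma(r)^2&:=\sup_{-\tau r\leq t\leq0}\int_{\cB_r}v^2W_\gamma\,dz+\int_{\cQ_r}\left(|Xv|^2+\Phi_\gamma v^2\right)W_\gamma\,dz\,dt.
\end{align*}
These quantities are bounded uniformly in $\theta$, because $u$ is smooth, $\kappa>0$, and $\theta/(x_i+\theta)^2\leq1/x_i$. For a number $\eps\in(0,1)$, to be fixed in the next lemma, we set
$$
E_k:=\max_{\langle\gamma\rangle=k}\eps^{|\nu|}E_\gamma,\qquad G_k:=\max_{\langle\gamma\rangle=k}\eps^{|\nu|}G_\gamma,\qquad\cM_k:=k!\,M_{k+2n+1}.
$$

\begin{lem}[Energy estimate]\label{lem:energy}
There are $\eps$ and $C$, independent of $k$, $\theta$, $\tau$ and $u$, such that, for all $k\in\NN$ and $1/2\leq r<R\leq1$,
$$
G_k(r)\leq\frac1{100}G_k(R)+C\cK E_k(R)+S_k,
$$
where
$$
\cK:=k+1+\frac1{R-r}+\frac1{\sqrt{\tau(R-r)}},\qquad S_k:=\sum_{j<k}C^{k-j}\frac{\cM_k}{\cM_j}G_j(R).
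$$
\end{lem}

\begin{proof}
Norms without an argument are taken at $R$, and the constant in $S_k$ may increase from line to line. Until the last step, the constants do not depend on $\eps$. Fix $\gamma$ of order $k$ and write $v=\pa^\gamma u$ and $W=W_\gamma$. We denote the norm of $L^2(\cQ_R;W dz\,dt)$ by $\|\cdot\|_W$.

Put $\bar\gamma_p:=\gamma_p$ for $1\leq p\leq n$, and $\bar\gamma_p:=0$ otherwise. Then $\pa^\gamma x_i\pa_i^2=(x_i\pa_i^2+\gamma_i\pa_i)\pa^\gamma$ and $\pa^\gamma Z_p=(Z_p+\bar\gamma_p)\pa^\gamma$. In particular, for every multi-index $\gamma'$,
\begin{equation}\label{eq:Z}
\|\pa^{\gamma'}Z_pu\|_{W_{\gamma'}}\leq3G_{\gamma'}.
\end{equation}
With $\sigma:=\gamma-\gamma'$, the Leibniz rule gives $v_t=F_0+F_1+F_2$, where
\begin{align*}
F_0&:=\sum_i\left(x_i\pa_i^2v+(b_i+\gamma_i)\pa_iv\right)+\sum_{p,q}a_{pq}(Z_p+\bar\gamma_p)(Z_q+\bar\gamma_q)v,\\
F_1&:=\sum_{\gamma'\leq\gamma,\ \gamma'\neq\gamma}\binom\gamma{\gamma'}\Big(\sum_i\pa^\sigma b_i\,\pa_i\pa^{\gamma'}u+\sum_{p,q}\pa^\sigma a_{pq}\,(Z_p+\bar\gamma'_p)\pa^{\gamma'}Z_qu\Big),\\
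F_2&:=\sum_{\gamma'\leq\gamma}\binom\gamma{\gamma'}\sum_p\pa^\sigma g_p\,\pa^{\gamma'}Z_pu.
\end{align*}
Choose a smooth $\chi:\cQ_R\to[0,1]$ that equals $1$ on $\cQ_r$ and vanishes near $\{t=-\tau R\}$, $\{x_i=R\}$ and $\{|y_l|=R\}$, with $|\nabla\chi|^2+|\chi_t|\leq C\cK^2$. For $t_0\in[-\tau r,0]$ we set $\cI[F]:=\int Fv\chi^2W$, integrating over $[-\tau R,t_0]\times\cB_R$. Since $W$ vanishes on the faces, the integrations by parts in $z$ produce no boundary terms. We have
\begin{equation}\label{eq:time}
\cI[v_t]\geq\frac12\int_{\cB_r}v(t_0)^2W\,dz-C\cK^2E_\gamma^2.
\end{equation}

\Step{1}{The principal part} Let $\varphi_i:=\alpha_i\theta/(x_i+\theta)$ for $i\in J'$, and $\varphi_i:=-\alpha_i$ for $i\in J$. Then $|\varphi_i|\leq\alpha_i$ and $Z_iW=(\kappa+\alpha_i-\varphi_i)W$. Integrating the second-order terms by parts, we obtain
\begin{align*}
\cI[F_0]\leq{}&-\int\Gamma(v)\chi^2W+\sum_i\cI\big[(b_i+\nu_i-1-\kappa+\varphi_i)\pa_iv\big]\\
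&+C\cK E_\gamma G_\gamma+C\cK^2E_\gamma^2.
\end{align*}
Let $B_i:=b_i|_{x_i=0}+N_i-1-\kappa$. This function is independent of $x_i$, and $B_i\geq1-\kappa$ by \eqref{eq:hyp_b}. Moreover,
$$
b_i+\nu_i-1-\kappa=B_i+O(x_i)-(N_i-\nu_i).
$$
The term $O(x_i)$ contributes at most $CE_\gamma G_\gamma$. The term $N_i-\nu_i$ is nonzero only if $\gamma_i<N_i$. In that case $\gamma+e_i$ has the same order and the same weight as $\gamma$, so the contribution is at most $2E_{\gamma+e_i}E_\gamma$. For the remaining term,
$$
\cI[(B_i+\varphi_i)\pa_iv]\leq-\frac12\int V_iv^2\chi^2W+C\cK^2E_\gamma^2,\qquad V_i:=\frac{\pa_i\big((B_i+\varphi_i)W\big)}W.
$$
If $i\in J'$, then
$$
V_i=(B_i+\varphi_i)\Big(\frac\kappa{x_i}+\frac{\alpha_i}{x_i+\theta}\Big)-\frac{\varphi_i}{x_i+\theta}\geq\frac{\kappa(1-\kappa)}{x_i}+\frac{\alpha_i^2\theta}{(x_i+\theta)^2},
$$
because $\kappa\varphi_i/x_i+B_i\alpha_i/(x_i+\theta)\geq\varphi_i/(x_i+\theta)$. If $i\in J$, then
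$$
V_i=\frac{(B_i-\alpha_i)(\kappa+2\alpha_i)}{x_i}\geq\frac{\kappa(1-\kappa)-3\alpha_i^2}{x_i}.
$$
For $i\in J$ with $\alpha_i\geq1$ we have $W/x_i=x_iW_{\gamma-e_i}$, so that $\int v^2W/x_i\leq G_{\gamma-e_i}^2$. The index $\gamma-e_i$ has order $k-1$ and the same $\nu$, and $kG_{k-1}\leq S_k$. We combine these bounds with \eqref{eq:time} and the ellipticity condition, and find
\begin{equation}\label{eq:step1}
\eps^{2|\nu|}G_\gamma(r)^2\leq C\Big(\cK E_kG_k+\eps^{-1}\cK^2E_k^2+S_k^2+\eps^{2|\nu|}\sup_{t_0}|\cI[F_1+F_2]|\Big).
\end{equation}

\Step{2}{The commutators} Let $\gamma'=\alpha'+\nu'\leq\gamma$ have order $j$. Then $\alpha'\leq\alpha$, $\nu'\leq\nu$ and $|\sigma|\leq k-j+2n$, so there are at most $C^{k-j+1}$ such $\gamma'$. We have
$$
\frac{\gamma!}{\gamma'!}\leq2^n3^{k-j}\frac{\alpha!}{\alpha'!}\leq2^n3^{k-j}\frac{k!}{j!},
$$
and logarithmic convexity gives $M_{k-j+2n+1}M_{j+2n+1}\leq M_{2n+1}M_{k+2n+1}$. Hence
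\begin{equation}\label{eq:comb}
\binom\gamma{\gamma'}K^{|\sigma|+2}(|\sigma|+1)\,\sigma!\,M_{|\sigma|+1}\leq C^{k-j+1}\frac{\cM_k}{\cM_j}.
\end{equation}
We also have
\begin{equation}\label{eq:W}
W\leq2^{k-j}x_J^{2(\alpha-\alpha')}W_{\gamma'}\leq2^{k-j}W_{\gamma'}.
\end{equation}
For $f\in C^1(\bar\cB_1)$ it follows that
\begin{align*}
|\cI[f\pa_i\pa^{\gamma'}u]|&\leq\|f\|_{C^0}\|x_i^{1/2}\pa_i\pa^{\gamma'}u\|_W\|x_i^{-1/2}v\|_W\leq2^{k-j}\|f\|_{C^0}G_{\gamma'}G_\gamma,\\
|\cI[f(Z_p+\bar\gamma_p')\pa^{\gamma'}Z_qu]|&\leq C2^{k-j}\|f\|_{C^1}G_{\gamma'}(G_\gamma+\cK E_\gamma).
\end{align*}
In the second line we integrated $Z_p$ by parts and used \eqref{eq:Z}. We always have $\eps^{|\nu|}G_{\gamma'}\leq G_j$. If $j=k$ and $\gamma'\neq\gamma$, then $|\nu'|<|\nu|$, and so $\eps^{|\nu|}G_{\gamma'}\leq\eps G_k$. By \eqref{eq:class} and \eqref{eq:comb},
\begin{equation}\label{eq:step2}
\eps^{2|\nu|}|\cI[F_1]|\leq(C\eps G_k+S_k)(G_k+\cK E_k).
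\end{equation}

\Step{3}{The logarithmic terms} Let $\pi:=\prod_{i\in J}x_i^{1-\kappa}$. The choice of $\kappa$ gives $\pi^{-2}\leq\Phi_\gamma^{1/2}$, and so $\|v/\pi\|_W^2\leq G_\gamma E_\gamma$. With $\gamma'$ as in Step 2, put
$$
f:=\pa^{\gamma'}Z_pu,\qquad I:=\{i\in J:\gamma_i'=0<\gamma_i\}.
$$
Then $\sigma_i=\alpha_i-\alpha_i'+1$ for $i\in I$, and $\sigma_i=\alpha_i-\alpha_i'$ for $i\in J\setminus I$. The function $x^{1-\kappa}\log^2(e/x)$ is bounded on $(0,1]$, so \eqref{eq:W} yields
$$
\Big\|\pi f\prod_{i\in J}x_i^{-\sigma_i}\log^2(e/x_i)\Big\|_W^2\leq C2^{k-j}\int_{\cQ_R}f^2W_{\gamma'}\prod_{i\in I}x_i^{-2\kappa}\log^4(e/x_i).
$$
For $i\in I$, the weight $W_{\gamma'}$ depends on $x_i$ only through the factor $x_i^\kappa$, and $x^{-\kappa}\log^4(e/x)$ is integrable. We apply \eqref{eq:1d} in each variable $x_i$, $i\in I$. This bounds the last integral by $C\sum\|\pa^{\gamma''}Z_pu\|^2_{W_{\gamma'}}$, where the sum is over the indices $\gamma''=\gamma'+\sum_{i\in I'}e_i$ with $I'\subset I$. Each of them satisfies $\gamma''\leq\gamma$, $\langle\gamma''\rangle=j$ and $W_{\gamma''}=W_{\gamma'}$. Now \eqref{eq:hyp_g}, \eqref{eq:Z} and \eqref{eq:comb} give
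\begin{equation}\label{eq:step3}
\eps^{2|\nu|}|\cI[F_2]|\leq\eps^{2|\nu|}\|\pi F_2\|_W\|v/\pi\|_W\leq(CG_k+S_k)(G_kE_k)^{1/2}.
\end{equation}

We insert \eqref{eq:step2} and \eqref{eq:step3} in \eqref{eq:step1} and take the maximum over $\gamma$. We fix $\eps$ small and apply Young's inequality. The result is $G_k(r)^2\leq10^{-4}G_k^2+C\cK^2E_k^2+CS_k^2$, which proves the lemma.
\end{proof}

We next estimate $E_k$. This is where the potential created by $\theta$ is used.

\begin{lem}[Interpolation]\label{lem:interp}
Let $1/2\leq R\leq1$, $0<\delta\leq1/2$ and $A:=n(4+\beta)$. Then
\begin{align}
\label{eq:interp_k}
E_k(R)&\leq\frac{2d\sqrt\theta}kG_k(R)+2G_{k-1}(R),\quad\forall\,k\geq1,\\
\label{eq:interp_0}
E_0(R)&\leq C\delta G_0(R)+C\delta^{-A}\|u\|.
\end{align}
\end{lem}

\begin{proof}
Let $\langle\gamma\rangle=k\geq1$ and choose $p$ with $\alpha_p\geq k/d$. The index $\gamma-e_p$ has order $k-1$ and the same $\nu$. If $p>n$, then $W_\gamma=W_{\gamma-e_p}$. If $p\in J$, then $W_\gamma\leq x_pW_{\gamma-e_p}$. In both cases $E_\gamma\leq G_{\gamma-e_p}$. If $p\in J'$, then $W_\gamma\leq2x_pW_{\gamma-e_p}$ on $\{x_p\geq\theta\}$, while $\Phi_\gamma\geq k^2/(4d^2\theta)$ on $\{x_p\leq\theta\}$. This proves \eqref{eq:interp_k}.

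Now let $\gamma=\nu$ and $v=\pa^\nu u$. On the set where some $x_i<\delta^2$ we have $\Phi_\gamma\geq\delta^{-2}$. We divide the rest of $\cB_R$ into rectangles $\Pi$ with sides between $\delta^2/2$ and $\delta^2$. On each of them $W_\gamma$ varies by a factor of at most $2^n$, and $|\nabla v|\leq\delta^{-1}|Xv|$. Let $\bar v$ be the average of $v$ against a fixed bump function rescaled to $\Pi$. The Poincar\'e inequality for $v-\bar v$, and integration by parts in $\bar v$, give
$$
\|v\|_{L^2(\Pi)}\leq C\delta\|Xv\|_{L^2(\Pi)}+C\delta^{-2|\nu|}\|u\|_{L^2(\Pi)}.
$$
We square, multiply by $\max_\Pi W_\gamma$, sum over $\Pi$ and integrate in time. Since $|\nu|\leq2n$ and $(x_1\cdots x_n)^\beta\geq\delta^{2n\beta}$ on $\Pi$, we obtain \eqref{eq:interp_0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:apriori}]
We bound the norms $G_k$ by induction and then pass to pointwise bounds.

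\Step{1}{Order zero} The norm $G_0$ does not depend on $\theta$. Lemma \ref{lem:energy} and \eqref{eq:interp_0}, with $\delta$ a small multiple of $1/\cK$, give
$$
G_0(r)\leq\tfrac12G_0(R)+C\big(\tau(R-r)\big)^{-A-1}\|u\|.
$$
We iterate along the radii $1-a^j/4$, $j\in\NN$, where $a^{A+1}=2/3$. Since $G_0(1)<\infty$, we get
\begin{equation}\label{eq:G0}
\cG_0:=G_0(3/4)\leq C\tau^{-A-1}\|u\|.
\end{equation}

\Step{2}{Higher orders} We now display the dependence on $\theta$ by writing $G_k(r;\theta)$. For $k\geq1$, $1/2\leq r<3/4$ and a constant $\theta_0\in(0,1]$, let
$$
\omega_k:=\Big(1+\frac1{k\tau}\Big)^{1/2},\qquad\theta_k(r):=\frac{\theta_0(3/4-r)^2}{\omega_k^2},\qquad\cG_k:=\sup_r\,(3/4-r)^kG_k(r;\theta_k(r)).
$$
Each $\cG_k$ is finite. Fix $k$ and $r$, and put $\varrho:=3/4-r$, $R:=r+\varrho/(k+1)$ and $\theta:=\theta_k(r)$. Then $\cK\leq6k\omega_k/\varrho$, and so $\cK\sqrt\theta/k\leq6\sqrt{\theta_0}$. We fix $\theta_0$ so small that Lemma \ref{lem:energy} and \eqref{eq:interp_k} give
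\begin{equation}\label{eq:rec}
G_k(r;\theta)\leq\frac1{22}G_k(R;\theta)+\frac{Ck\omega_k}\varrho G_{k-1}(R;\theta)+\sum_{j<k}C^{k-j}\frac{\cM_k}{\cM_j}G_j(R;\theta).
\end{equation}

For $1\leq j\leq k$, the ratio $\Theta:=\theta/\theta_j(R)$ satisfies $1\leq\Theta\leq(1+1/k)^2k/j$. At order $j$, replacing $\theta_j(R)$ by $\theta$ multiplies $W_\gamma$ by at most $\Theta^j$ and $\Phi_\gamma$ by at most $\Theta$. Moreover,
$$
\Theta^{(j+1)/2}\leq4(k/j)^j\leq4e^{k-j},\qquad\varrho^j\leq e\,(3/4-R)^j.
$$
Therefore $\varrho^jG_j(R;\theta)\leq11e^{k-j}\cG_j$, and this also holds for $j=0$. We multiply \eqref{eq:rec} by $\varrho^k$, take the supremum in $r$, and absorb the term $\cG_k/2$. Since $k\leq\cM_k/\cM_{k-1}$, the numbers $Y_k:=\cG_k/(\cM_k\omega_1\cdots\omega_k)$ satisfy $Y_k\leq\sum_{j<k}C^{k-j}Y_j$. By induction, $Y_k\leq(2C)^kY_0$.

We also have
$$
(\omega_1\cdots\omega_k)^2\leq\frac{(k+1/\tau)^k}{k!}\leq e^{k+1/\tau},\qquad\theta_k(1/2)^{-k}\leq C^ke^{1/\tau}.
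$$
Taking $r=1/2$ and using \eqref{eq:G0} and $x_i+\theta\geq\theta$, we conclude that, for all $\gamma$ and all $t\in[-\tau/2,0]$,
\begin{equation}\label{eq:L2}
\|x_J^\alpha\pa^\gamma u(t)\|_{L^2(\cB_{1/2};(x_1\cdots x_n)^\kappa dz)}\leq e^{C/\tau}C^{\langle\gamma\rangle}\cM_{\langle\gamma\rangle}\|u\|.
\end{equation}

\Step{3}{Pointwise bounds} For $\sigma\in\{0,1\}^d$, the Leibniz rule gives
$$
|\pa^\sigma(x_J^\gamma\pa^\gamma u)|\leq(1+|\gamma|)^n\sum_{\sigma'\leq\sigma}\Big(\prod_{i\in J}x_i^{(\gamma_i+\sigma_i'-1)_+}\Big)|\pa^{\gamma+\sigma'}u|.
$$
Each term is estimated by \eqref{eq:L2} for the index $\gamma+\sigma'$, whose order is at most $|\gamma|+m$. Since $\cM_{|\gamma|+m}\leq C^{|\gamma|+1}\gamma!\,M_{|\gamma|+2d+1}$, Lemma \ref{lem:embed} completes the proof.
\end{proof}

\section{Boundary behavior of regular solutions}

We return to Assumption \ref{as:coeff} and to the set $J$ of the introduction, and prove the results stated there.

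\subsection{Local solutions}

We begin by conjugating $L$ with $w$. We set $s_i:=0$ for $n_0<i\leq n$.

\begin{lem}[Conjugation]\label{lem:conj}
Off the faces,
$$
\tL:=w^{-1}Lw=\sum_{i=1}^n\big(x_i\pa_i^2+\tb_i\pa_i\big)+\sum_{p,q=0}^da_{pq}Z_pZ_q+\sum_{p=0}^dg_pZ_p,\qquad\tb_i:=b_i+2s_i.
$$
The $g_p$ are polynomials in $(\log x_j)_{j\in J}$, of degree at most $1$ for $p\geq1$ and at most $2$ for $p=0$. Their coefficients satisfy \eqref{eq:class} for the sequence $(M_{k+2}/M_2)_k$, with a constant depending only on $d,K,M$. The coefficient of $\log^2x_j$ in $g_0$ is $\Gamma(s_j)$.
\end{lem}

\begin{proof}
For $p\geq1$ we have $w^{-1}Z_pw=Z_p+(Z_p\log w)$, and $Z_p\log w$ is affine in the logarithms. With $\psi_i:=\sum_{j\in J}\pa_is_j\log x_j$ we have $w^{-1}\pa_iw=\pa_i+s_i/x_i+\psi_i$. Hence
\begin{align*}
w^{-1}(x_i\pa_i^2+b_i\pa_i)w={}&x_i\pa_i^2+\tb_i\pa_i+2\psi_iZ_i\\
&+(Z_i\psi_i)+x_i\psi_i^2+\tb_i\psi_i+\frac{s_i(s_i-1+b_i)}{x_i}.
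\end{align*}
The last term is $s_i$ times the mean of $\pa_ib_i$ over the segment from $z-x_ie_i$ to $z$. So the coefficients are polynomials in $z$, in derivatives of order at most two of the $a_{pq}$, $b_i$ and $s_i$, and in these means. The lemma follows.
\end{proof}

The weights of $\tL$ on the Dirichlet faces are $1+s_i>1$. For $\ell\in C^\infty([0,1])$, let $\tL[\ell]$ be the operator with smooth coefficients obtained by replacing each $\log x_j$ with $\ell(x_j)$. For $\eps\in(0,1]$, we write $\tL_\eps:=\tL[\log(\cdot+\eps)]$.

\begin{prop}[Estimates for smooth solutions]\label{prop:smooth}
Let $v$ be a smooth solution to $v_t=\tL_\eps v$ on $D:=(t_1,t_2)\times\cB_{R_1}$, where $R_1\leq1$. Then \eqref{eq:main} holds with $v$ in place of $\tu$ whenever $Q\subset D$. On compact subsets of $D$, the $C^\eta$-norm in $z$ of each function $x_J^\gamma\pa^\gamma\pa_t^cv$ is at most a constant times $\|v\|_{L^2(D;d\mu_\beta)}$. All constants are independent of $\eps$.
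\end{prop}

\begin{proof}
We treat first the spatial derivatives, and then the time derivatives.

\Step{1}{The case $c=0$} Denote the given point by $(t^0,z^0)$. Call an index $i\leq n$ \emph{near} if $x_i^0\leq r^2/2$, and \emph{far} otherwise. We substitute $t=t^0+r^2\hat t$ and
$$
x_i=r^2\hat z_i\ \ (i\hbox{ near}),\qquad x_i=x_i^0+\tfrac14r\sqrt{x_i^0}\,\hat z_i\ \ (i\hbox{ far}),\qquad z_p=z_p^0+r\hat z_p\ \ (p>n).
$$
We regard the near coordinates as the new $x$-variables, and all the others as $y$-variables. Then $\cQ_1$ is mapped into $Q$, the point $(t^0,z^0)$ is the image of a point of $\cQ_{1/2}$, and $1/2\leq x_i/x_i^0\leq3/2$ for far $i$. The operator $r^2(x_i\pa_i^2+\tb_i\pa_i)$ becomes
$$
\hat z_i\hat\pa_i^2+\tb_i\hat\pa_i\quad(i\hbox{ near}),\qquad\quad16\frac{x_i}{x_i^0}\hat\pa_i^2+\frac{4r}{\sqrt{x_i^0}}\tb_i\hat\pa_i\quad(i\hbox{ far}).
$$
Each $rZ_p$ becomes the new $\widehat Z_p$ multiplied by an affine function with bounded coefficients. The functions $r^2g_0$ and $rg_p$, $p\geq1$, are polynomials of degree at most two in the functions $r\log(x_j+\eps)$. For $k\geq0$, the $k$-th derivative of $r\log(x_j+\eps)$ in $\hat z_j$ is bounded by $Ck!\,\hat z_j^{-k}\log(e/\hat z_j)$ if $j$ is near, and by $Ck!$ if $j$ is far.

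It follows that $r^2\tL_\eps$ becomes an operator \eqref{eq:hatL} that satisfies the hypotheses of \S\ref{sec:sob} with uniform constants. The sequence is $(M_{k+2}/M_2)_k$, and $J$ is replaced by the set $\widehat J$ of its near indices.

Each $h_p$ is at most $C$ times the dilation factor of $z_p$, and $h_i=r^2\hat z_i^0$ for $i\in\widehat J$. Furthermore,
\begin{equation}\label{eq:vol}
\mu_\beta(Q_{r,\tau}(t^0,z^0))\asymp\tau r^{d+2}\prod_{i=1}^n\Big(r+\sqrt{x_i^0}\Big)^{2\beta+1}.
\end{equation}
Hence the rescaled solution satisfies $\|\hat v\|^2\leq C\mu_\beta(Q)^{-1}\int_Qv^2d\mu_\beta$, and Theorem \ref{thm:apriori} gives \eqref{eq:main} for $c=0$.

\Step{2}{One time derivative} Let $\rho\leq1/2$ and $Q_{2\rho,1}(t,z)\subset D$, and let $S$ be the supremum of $|v|$ on this cylinder. At the points of $Q_{\rho,1}(t,z)$ we apply Step 1 with radius $\rho$, $\tau=1$ and $|\gamma|\leq2$. Since $|\log(x_j+\eps)|\leq Cx_j^{-1/2}$, we obtain
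$$
|v_t|=|\tL_\eps v|\leq CS\Big(\rho^{-2}+\sum_{j\in J}x_j^{-1}\Big)\quad\hbox{on }Q_{\rho,1}(t,z).
$$
The $\mu_2$-average of $x_j^{-2}$ over $Q_{\rho,1}(t,z)$ is at most $3\rho^{-4}$. The function $v_t$ is again a solution, so Step 1 with $\gamma=0$ and $\beta=2$ gives
\begin{equation}\label{eq:vt}
|v_t(t,z)|\leq C\rho^{-2}\sup_{Q_{2\rho,1}(t,z)}|v|.
\end{equation}

\Step{3}{The case $c\geq1$} Take $\rho:=\frac r8(c^2+c/\tau)^{-1/2}$, so that $2c\rho\leq r/4$ and $4c\rho^2\leq\tau r^2/16$. Applying \eqref{eq:vt} $c$ times, we find
$$
r^{2c}\sup_{Q_{r/4,\tau}(t^0,z^0)}|\pa_t^cv|\leq C^c(c^2+c/\tau)^c\sup_{Q_{r/2,\tau}(t^0,z^0)}|v|,
$$
and $(c^2+c/\tau)^c\leq e^{2c+1/\tau}c!^2$. We bound the last supremum by Step 1, with $\gamma=0$ and radius $r/2$, and by \eqref{eq:vol}. Step 1 applied to $\pa_t^cv$ on $Q_{r/4,\tau}(t^0,z^0)$ then gives \eqref{eq:main}.

Finally, for small $r$ the near indices are exactly those with $x_i^0=0$, and the image of $\cB_{1/2}$ is then a relative neighborhood of $z^0$. So Theorem \ref{thm:apriori}, applied to $\pa_t^cv$, also gives the H\"older bounds.
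\end{proof}

To pass to regular solutions we use a penalization argument.

\begin{lem}[Approximation by smooth solutions]\label{lem:approx}
Let $u$ be a regular solution to \eqref{eq:eq}, and let $0<t_1<t_2<T$ and $0<R_1<R$. There are $\eps_k\in(0,1]$ and smooth solutions to $\pa_tv_k=\tL_{\eps_k}v_k$ on $[t_1,t_2]\times\bar\cB_{R_1}$ such that $wv_k\to u$ uniformly on this set.
\end{lem}

\begin{proof}
Choose $R_1<R_2<R_3<R$, and let $P:=\bar\cB_1$ and $\Omega:=[t_1,t_2]\times\bar\cB_{R_3}$. We take smooth functions $\chi,\psi,\phi:P\to[0,1]$ with the following properties:
\begin{itemize}
\item $\chi=1$ on $\bar\cB_{R_3}$, and $\chi$ has compact support in $\cB_1$;
\item $\psi=0$ on $\bar\cB_{R_1}$, and $\psi=1$ outside $\cB_{R_2}$;
\item $\phi=0$ on $\bar\cB_{R_2}$, and $\phi=1$ outside $\cB_{R_3}$.
\end{itemize}
The operator
$$
\cL[\ell]:=\chi\tL[\ell]+(1-\chi)\Big(\sum_{i\leq n}\pa_i\,x_i(1-x_i)\pa_i+\sum_{p>n}\pa_p\,(1-z_p^2)\pa_p\Big)
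$$
is a generalized Kimura operator on $P$. Its weights are nonnegative, and they are at least $1$ on the Dirichlet faces.

\Step{1}{The penalized problem} Fix $\delta>0$. The function $u$ is a uniform limit on $\Omega$ of smooth functions vanishing near the Dirichlet faces. Hence there is $f\in C^\infty([t_1,t_2]\times P)$ with $|wf-u|\leq\delta$ on $\Omega$. For $\Lambda\geq0$, Lemma \ref{lem:exist} gives a smooth solution on $[t_1,t_2]\times P$ to
\begin{equation}\label{eq:pen}
v_t=\cL[\ell]v-\Lambda\psi\,(v-f),\qquad v(t_1)=f(t_1).
\end{equation}
We use only functions $\ell$ with $|\ell-\log(\cdot+\eps)|\leq1$ for some $\eps\in(0,1]$. The functions $H_\pm:=2n+1\mp\sum_{j\in J}(x_j+\eps)^{1/2}\geq1$ then satisfy
\begin{equation}\label{eq:H}
\pm\cL[\ell]H_\pm\leq C+\sum_{j\in J}\Big(C\log^2(x_j+\eps)-\tfrac14(x_j+\eps)^{-1/2}\Big)\leq C',
\end{equation}
with $C'$ independent of $\ell$ and $\eps$. By comparison, $|v|\leq e^{C'(t-t_1)}H_+\sup|f|$. So there is $A>0$, independent of $\ell$ and $\Lambda$, with $|v|,|u|\leq A$ on $\Omega$.

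We have $L(\phi^3)\leq C\phi$, and $\psi=1$ where $\phi>0$. We may therefore fix $\Lambda$ so large that $2A(L-\Lambda\psi)\phi^3\leq\delta$. With $C_0:=1+\sup|a_{00}|$, the function $\Psi:=3\delta e^{C_0(t-t_1)}+2A\phi^3$ satisfies
\begin{equation}\label{eq:Psi}
(\pa_t-L+\Lambda\psi)\Psi\geq2\delta+\Lambda\psi\delta.
\end{equation}
Next, we fix $\eps_0\in(0,R_1)$ so that $Aw\leq\delta$ and $|u|\leq\delta$ at the points of $\Omega$ where $x_i\leq\eps_0$ for some $i\leq n_0$. We let $\Omega':=\Omega\cap\{x_i\geq\eps_0\hbox{ for all } i\leq n_0\}$. On this set $w$ is smooth and positive.

\Step{2}{Two comparisons} Choose $\ell$ equal to $\log$ on $[\eps_0,1]$, with $|\ell-\log(\cdot+\eps_0)|\leq1$, and let $v^0$ solve \eqref{eq:pen}. On $\Omega'$, the function $F:=wv^0-u$ satisfies
$$
|(\pa_t-L+\Lambda\psi)F|=\Lambda\psi|wf-u|\leq\Lambda\psi\delta.
$$
It satisfies \eqref{eq:bc} on the faces $\{x_j=0\}$, $j>n_0$, and $|F|\leq\Psi$ on the rest of the parabolic boundary. Lemma \ref{lem:max}, applied to $\pm F-\Psi$, gives $|wv^0-u|\leq\Psi$ on $\Omega'$.

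Now let $v$ solve \eqref{eq:pen} with $\ell=\log(\cdot+\eps)$. On $\Omega'$ we have $L':=w\tL_\eps w^{-1}=L+\sum f_pZ_p$, where $f_p\to0$ uniformly as $\eps\downarrow0$. Also
$$
(\pa_t-L'+\Lambda\psi)\big(w(v-v^0)\big)=w(\tL_\eps-\tL)v^0.
$$
For small $\eps$ the right-hand side is at most $\delta$ in absolute value, while $(\pa_t-L'+\Lambda\psi)\Psi\geq\delta$ by \eqref{eq:Psi}. As before, Lemma \ref{lem:max} gives $w|v-v^0|\leq\Psi$ on $\Omega'$.

On $\Omega\setminus\Omega'$ we have $|wv-u|\leq2\delta$. Hence, on $[t_1,t_2]\times\bar\cB_{R_1}$, we have both $v_t=\tL_\eps v$ and $|wv-u|\leq6\delta e^{C_0(t_2-t_1)}$. Since $\delta$ is arbitrary, the lemma follows.
\end{proof}

We are now ready to prove the main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $v_k$ be given by Lemma \ref{lem:approx}, and let $D:=(t_1,t_2)\times\cB_{R_1}$. If $\beta'\geq2\sup s_i$ for all $i$, then $v_k^2\,d\mu_{\beta'}\leq(wv_k)^2dz\,dt$. So the $v_k$ are bounded in $L^2(D;d\mu_{\beta'})$. By Proposition \ref{prop:smooth}, each sequence $x_J^\gamma\pa^\gamma\pa_t^cv_k$ is locally bounded and equicontinuous on $D$.

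Off the Dirichlet faces we have $v_k\to\tu$. Hence the $v_k$ converge locally uniformly on $D$ to a continuous extension of $\tu$, and all their derivatives converge where $x_i>0$ for $i\in J$. For any $\beta$, estimate \eqref{eq:main} passes from $v_k$ to the limit. Since $t_1$, $t_2$ and $R_1$ are arbitrary, the theorem is proved.
\end{proof}

\begin{rmk}[Positive solutions]\label{rmk:positive}
Take $\Lambda=0$, $f=1$ and $\ell=\log(\cdot+\eps)$ in \eqref{eq:pen}. By \eqref{eq:H}, the solutions lie between two positive constants independent of $\eps$. By Proposition \ref{prop:smooth}, they converge on $(t_1,t_2)\times\cB_{R_3}$ along a sequence $\eps\downarrow0$. The limit, multiplied by $w$, is a regular solution that is positive off the Dirichlet faces.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Let $\cA$ be the space of functions $f$ such that all $x_J^\gamma\pa^\gamma\pa_t^cf$ are of class $C^\eta$ in $z$, locally uniformly on $(0,T)\times\cB_R$. The H\"older bounds pass to the limit in the preceding proof, so $\tu\in\cA$. The space $\cA$ is preserved by smooth multipliers, by $\pa_t$, by all $Z_p$, and by $\pa_p$ for $p\notin J$. If $f\in\cA$ and $j\in J$, then $Z_jf$ vanishes on $\{x_j=0\}$, since otherwise $f$ would be unbounded. Thus $|\pa_jf|\leq Cx_j^{\eta-1}$ locally.

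We restrict $t$ to a compact interval and let $v:=\chi\tu$, with $\chi\in C_c^\infty(\cB_R)$. Set
$$
L_J:=\sum_{j\in J}\big(x_j\pa_j^2+(1+s_j)\pa_j\big),\qquad l_j:=\log(e^2/x_j),\qquad\xi_j:=x_j/x_i.
$$
The function $\tb_j-1-s_j$ is a smooth multiple of $x_j$. By Lemma \ref{lem:conj}, $L_Jv$ is therefore a polynomial of degree at most two in $(l_j)_{j\in J}$, with coefficients in $\cA$. We differentiate it in $x_i$ and use $l_j=l_i-\log\xi_j$. This gives
$$
|(L_J+\pa_i)\pa_iv|\leq C\sum_{j\in J}\Big(\frac{l_j}{x_i}+x_i^{\eta-1}l_j^2+x_j^{\eta-1}\Big)\leq CU,\qquad U:=\frac1{x_i}\Big(l_i+\sum_{j\in J\setminus\{i\}}\xi_j^{\eta-1}\Big).
$$
With $F(\xi):=(\xi/(1+\xi))^\eta$ and $j\in J\setminus\{i\}$, we compute
\begin{align*}
x_i(L_J+\pa_i)l_i^2&=2-2(1+s_i)l_i\leq-l_i,\\
x_i(L_J+\pa_i)F(\xi_j)&=\xi_jF''(\xi_j)+(1+s_j)F'(\xi_j)+O(1)\geq\eta^2\xi_j^{\eta-1}-C.
\end{align*}
For large $A$, the positive function $\Psi:=Al_i^2+\sum_{j\in J\setminus\{i\}}(1-F(\xi_j))$ thus satisfies $(L_J+\pa_i)\Psi\leq-\eta^2U$. The functions $1/x_i$ and $l_j$ are also supersolutions of $L_J+\pa_i$.

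We fix $t$ and the variables $z_p$ with $p\notin J$. For a large constant $C_1$ and any $\delta>0$, the function
$$
\pm\pa_iv-C_1\Psi-\delta\Big(\frac1{x_i}+\sum_{j\in J}l_j\Big)
$$
is a strict subsolution on $(0,1)^J$, so it has no interior maximum. It is negative where some $x_j=1$, and it tends to $-\infty$ as $\min_{j\in J}x_j\to0$. Hence it is negative everywhere. Letting $\delta\downarrow0$ gives \eqref{eq:log}.

Near a point that lies only on the face $\{x_i=0\}$, Lemma \ref{lem:conj} and the inclusion $\tu\in\cA$ give
$$
x_i^{-s_i}\pa_i\big(x_i^{1+s_i}\pa_i\tu\big)=-\Gamma(s_i)\,\tu\log^2x_i+O(l_i).
$$
Since $x_i^{1+s_i}\pa_i\tu\to0$ as $x_i\downarrow0$, integration from $x_i=0$ yields \eqref{eq:loglim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BHP}]
We first show that $\tu_2(t^0,z^0)>0$ for $z^0\in\cU$, by induction on the size of $I:=\{i:x_i^0=0\}$. The case $I=\emptyset$ is the hypothesis. Otherwise, choose $a\in(0,1)$ with $\tb_i(z^0)+a>1$ for all $i\in I$. For small $\delta_0$ and smaller $\delta$, let
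$$
\Pi:=\{0\leq x_i\leq\delta\hbox{ for } i\in I,\ |z_p-z_p^0|\leq\delta_0\hbox{ for } p\notin I\}\subset\cU,
$$
and consider on $[t^0-\delta_0^2,t^0]\times\Pi$ the function
$$
\Psi:=\delta^a+\sum_{i\in I}x_i^a-\sum_{p\notin I}(z_p-z_p^0)^2-(t^0-t).
$$
There are constants $c_0,C>0$, independent of $\delta$, with
$$
(\tL-\pa_t)\Psi\geq\sum_{i\in I}\big(c_0x_i^{a-1}-C\log^2(e/x_i)\big).
$$
We choose $\delta$ so that this is positive and $(n+1)\delta^a\leq\delta_0^2$. Then $\Psi\leq0$ at the initial time, and also where $|z_p-z_p^0|=\delta_0$ for some $p\notin I$. On the compact set where $x_i=\delta$ for some $i\in I$, the induction hypothesis gives $c_1\Psi\leq\tu_2$ for some $c_1>0$. Lemma \ref{lem:max} applies to $c_1w\Psi-u_2$ and shows that $\tu_2\geq c_1\Psi$. In particular, $\tu_2(t^0,z^0)\geq c_1\delta^a>0$.

On a compact subset of $(0,T)\times\cU$, the function $\tu_2$ therefore lies between two positive constants, and $f=\tu_1/\tu_2$. By \eqref{eq:main}, the scaled Taylor coefficients $x_J^\gamma\pa^\gamma\tu_j/\gamma!$ are bounded by $C^{|\gamma|+1}M'_{|\gamma|}$, where $M_k':=M_{k+k_0}/M_{k_0}$. Since $M_j'M_k'\leq M'_{j+k}$, the coefficients of the quotient of the two formal series are bounded by $M'_{|\gamma|}$ times those of a fixed convergent majorant. This gives the bound for $x_J^\gamma\pa^\gamma f$. The bound for $\pa_if$ follows from \eqref{eq:log}.
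\end{proof}

\subsection{Global solutions}

\begin{proof}[Proof of Theorem \ref{thm:global}]
In an analytic chart centered at a point of $P$, the operator $\cL$ has the form \eqref{eq:L}, except that $x_i\pa_i^2$ carries a positive analytic factor $\bar a_{ii}$. Replacing $x_i$ by $x_i/\bar a_{ii}$ removes this factor. After a dilation $(t,x,y)\mapsto(\rho^2t,\rho^2x,\rho y)$ with small $\rho$, Assumption \ref{as:coeff} holds with $M_k=1$. Finitely many of the resulting sets $\cB_{1/4}$ cover $P$.

We apply Theorem \ref{thm:main} with $r=1/4$ and $\tau=t$. For smooth $f$ we take $n_0=0$ and use $|u|\leq C\|f\|_{C(P)}$ on $[0,1]\times P$. The estimate extends to $f\in C(P)$ by density. For the weak solutions of \cite{EP} we use Remark \ref{rmk:weak}, argue as for \eqref{eq:EP}, and apply the energy bound $\sup_{t\leq1}\|u(t)\|_{L^2(P;d\mu)}\leq C\|f\|_{L^2(P;d\mu)}$ of \cite[\S2]{EP}.
\end{proof}

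\begin{proof}[Proof of Corollary \ref{cor:DF}]
We normalize $\phi$ so that $\max_P|\phi|=|\phi(z^1)|=1$. The real and imaginary parts of $e^{\zeta t}\phi$ are regular solutions, with $n_0=0$, in the charts above. We apply Theorem \ref{thm:main} with $\tau=(1+|\zeta|)^{-1/2}$. It shows that $\phi$ extends holomorphically to a complex neighborhood of $P$ that is independent of $\zeta$, and that $|\phi|\leq e^{C/\tau}$ there.

Suppose that $\phi$ vanishes to order $k$ at $z^0\in P$. The function $s\mapsto\phi(z^0+s(z^1-z^0))$ is holomorphic on a fixed bounded convex neighborhood of $[0,1]$ in $\mathbb C$. We map this neighborhood conformally onto the unit disc, fixing $0$. The Schwarz lemma then gives $1\leq a^ke^{C/\tau}$, with a fixed $a<1$. Hence $k\leq C/\tau$.
\end{proof}

\appendix
\section{Auxiliary results}

\begin{lem}\label{lem:exist}
Let $\cL$ be a generalized Kimura operator on a compact manifold with corners $P$, with smooth coefficients, nonnegative weights, and possibly a zeroth-order term. For smooth $f$ and $g$, the problem $v_t-\cL v=g$, $v(0)=f$, has a solution $v\in C^\infty([0,T]\times P)$. Every smooth $F$ with $F_t\leq\cL F$ and $F(0)\leq0$ satisfies $F\leq0$.
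\end{lem}

\begin{proof}
Write $\cL=\cL_0+V$ with $V:=\cL1$. Multiplying by $e^{-Ct}$, we may assume that $V<0$. At a maximum over $P$ of a smooth function $F$ we have $\cL_0F\leq0$, because the principal part of $\cL_0$ is tangent to the stratum through that point and the drift points inward. This proves the last assertion.

Without a zeroth-order term, \cite[Theorem 10.0.2]{EM13} provides a unique solution in each of the H\"older spaces $C^{k,2+\gamma}_{WF}$, and hence a smooth solution for smooth data. We apply this result on $P\times[0,1]$, to the operator $\cL_0+s(1-s)\pa_s^2+Vs\pa_s$ and the data $sf$ and $sg$. Let $U$ be the solution. Then $\pa_s^2U$ solves a homogeneous equation of the type in the statement, with zero initial value, and so it vanishes. It follows that $v:=\pa_sU$ is independent of $s$ and solves our problem.
\end{proof}

\begin{lem}\label{lem:embed}
Let $\kappa$ and $\eta=(1-\kappa)/2$ be as in \S\ref{sec:sob}, and let $1/2\leq R\leq1$. For $f\in C^1([0,R])$ we have
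\begin{equation}\label{eq:1d}
\sup_{[0,R]}f^2\leq C\int_0^R\big(f^2+f'^2\big)x^\kappa\,dx,
\end{equation}
and for $f\in C^\infty(\bar\cB_{1/2})$ we have
$$
\|f\|_{C^\eta(\bar\cB_{1/2})}\leq C\sum_{\sigma\in\{0,1\}^d}\|\pa^\sigma f\|_{L^2(\cB_{1/2};(x_1\cdots x_n)^\kappa dz)},
$$
where $C=C(d)$.
\end{lem}

\begin{proof}
In one variable, the Cauchy--Schwarz inequality gives $|f(a)-f(b)|\leq C|a-b|^\eta\|f'\|_{L^2(x^\kappa dx)}$, and this implies \eqref{eq:1d}. Both bounds also hold in a $y$-variable, without the weight. To estimate an increment of $f$ in one coordinate, we use the first bound in that coordinate and \eqref{eq:1d} in each of the others. To estimate $\sup|f|$, we use \eqref{eq:1d} in every coordinate.
\end{proof}

\end{document}
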